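\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\SWD}{\ensuremath{\mathrm{S5WD}_n}}
\newcommand{\WD}{\textbf{WD}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}

\title{Knowledge in Hypercubes and Broadcast Systems:\\
A Direct Proof of Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lomuscio, van der Meyden and Ryan proved that a single logic of
knowledge, \SWD, is sound and complete for \emph{hypercubes}, for
\emph{full systems}, for three classes of Kripke frames, and for
\emph{homogeneous broadcast systems}. We give a short proof of this
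theorem. From an unprovable formula we define a finite hypercube, and one
induction shows that the formula fails in it. No intermediate model is
built, so the argument needs no canonical frame, connected components,
p-morphisms or filtration. If the formula has $m$ subformulae, of which
$b$ begin with a knowledge operator, the hypercube has at most $m^2 2^b$
states, whatever the number of agents. Decidability follows at once.
\end{abstract}

\section{Introduction}

The standard logic for the knowledge of $n$ agents, S5$_n$, makes no
assumption about how the information of one agent is related to that of
another. Particular classes of systems do constrain this relationship, and
may validate further axioms. A basic example is the class of
\emph{hypercubes}, in which a global state is just a tuple of local states
and all tuples occur.

Lomuscio, van der Meyden and Ryan \cite{LMR} showed that the logic of
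hypercubes is \SWD, the extension of S5$_n$ by one axiom schema. They
showed that it is also the logic of full systems, of three classes of
equivalence frames, and of homogeneous broadcast systems with perfect
recall \cite[Theorem~4.1, Corollary~4.1, Theorems~6.2 and~6.3]{LMR}. The
hard case is completeness for hypercubes, which they reach in four stages.
\begin{enumerate}
\item The canonical frame is shown to be weakly directed.
\item Its connected components are shown to be directed, by repeatedly
shortening paths.
\item A directed frame is shown to be a p-morphic image of a directed
frame whose relations intersect in the identity. This uses infinite
cardinal arithmetic to expand clusters of worlds.
\item The latter frame is shown to be isomorphic to a hypercube.
\end{enumerate}
The resulting hypercube is infinite, and decidability requires a separate
filtration argument.

Some of these stages have since been treated more economically in work on
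logics of agency, where directedness is called independence of agents.
Balbiani, Herzig and Troquard \cite{BHT} give Sahlqvist axioms for the
closely related STIT logic, and show that two steps suffice to traverse a
component. Van De Putte, Tamminga and Duijf \cite{VTD}, extending a result
of van Benthem and Pacuit \cite{BP}, show that every choice model is a
p-morphic image of a deterministic one, which is the counterpart of
stage~3. Ciardelli \cite[Section~2]{Cia} has a particularly short
construction of this kind: each agent chooses a set of worlds together
with a world, and the chosen worlds are multiplied in a group. Bjorndahl
and Sink \cite{BS} also use a group structure on the worlds to separate
indistinguishable points. The shortest proof we can assemble from this
literature replaces stages~3 and~4 by Ciardelli's construction. It must
still build the canonical model, establish a frame condition for it, pass
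to a component, prove that component directed, and transfer truth along a
p-morphism. It also still needs a filtration to obtain a finite model.

In this paper we dispense with that chain of models and build the
hypercube from the formula itself. An agent's local state records which of
the relevant formulae it knows. Two of the agents also hold a number, and
the sum of these numbers names a subformula that is to be made false if
this can be done consistently. The place of stages~1 and~2 is taken by a
short derivation in the logic (Lemma~\ref{lem:two}). Stages~3 and~4 do not
arise, since there is no given model to be represented.

Several ingredients are borrowed. Using a modular sum of the agents'
choices to select a formula for refutation is a device from
alternating-time temporal logic \cite{GvD,GS}; it has a precursor in
\cite{Pauly} and is akin to the group constructions above.
Lemma~\ref{lem:two} is a syntactic relative of the two-step property in
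\cite{BHT}. Building a finite model from consistent conjunctions of
subformulae is a standard technique \cite{KP}. Our contribution is the
direct construction that combines them, and the bound it yields. The only
result we assume, beyond elementary S5 reasoning, is Lindenbaum's lemma:
every consistent set of formulae has a maximal consistent extension.

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:ax} proves
soundness and completeness for the static classes, and
Section~\ref{sec:dec} reads off decidability. Section~\ref{sec:hbs} treats
broadcast systems, and Section~\ref{sec:con} concludes.

\section{Definitions}\label{sec:def}

The notions in this section are those of \cite{LMR}. There are $n\geq 2$
agents, as is also assumed in stage~3 of the original proof. The case of
one agent is settled at the end of Section~\ref{sec:ax}.

\subsection{Kripke models}

Formulae are built from atoms by $\neg$, $\land$ and the operators
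$\Box_1,\dots,\Box_n$, and $\Diamond_i$ abbreviates $\neg\Box_i\neg$. An
\emph{equivalence frame} is a non-empty set $W$ of worlds with equivalence
relations $\sim_1,\dots,\sim_n$. A \emph{model} adds an interpretation
$\pi$, which gives the set of atoms true at each world. We write
$M\models_w\phi$ for satisfaction; $\Box_i\phi$ holds at $w$ when $\phi$
holds at every $v\sim_i w$. A formula is \emph{valid} on a frame if it
holds at all worlds under all interpretations.

\begin{definition}[Classes of frames]
Call a tuple $(w_1,\dots,w_n)$ of worlds \emph{joinable} if there is a
world $w$ with $w\sim_i w_i$ for every $i$. An equivalence frame is
\begin{itemize}
\item \emph{directed} (ED) if every tuple is joinable;
\item \emph{EDI} if it is directed and $\bigcap_i{\sim_i}$ is the
identity;
\item \emph{weakly directed} (EWD) if $(w_1,\dots,w_n)$ is joinable
whenever there are a world $w_0$ and agents $j_1,\dots,j_n$ with
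$w_0\sim_{j_i}w_i$ for every $i$.
\end{itemize}
\end{definition}

\subsection{Hypercube systems and full systems}

Let $L_e,L_1,\dots,L_n$ be non-empty sets of local states for the
environment and the agents. A \emph{system} is a set of global states
contained in $L_e\times L_1\times\dots\times L_n$. We regard it as a frame
in which $x\sim_i y$ means that $x$ and $y$ have the same component
in~$L_i$.

\begin{definition}[Full systems and hypercubes]
A system is \emph{full} if it projects onto $L_1\times\dots\times L_n$. A
\emph{hypercube} is a full system in which $L_e$ is a singleton. We
identify a hypercube with $L_1\times\dots\times L_n$.
\end{definition}

In a full system, a tuple $(w_1,\dots,w_n)$ is joined by any global state
that gives each agent $i$ its local state from $w_i$. In a hypercube the
agents' local states also determine the global state. Hence
\begin{equation}\label{eq:incl}
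\text{hypercubes}\subseteq\text{full systems}\subseteq\text{ED}
\subseteq\text{EWD},
\qquad
\text{hypercubes}\subseteq\text{EDI}\subseteq\text{ED}.
\end{equation}

\section{Axiomatization}\label{sec:ax}

Let $S\theta$ abbreviate $\Diamond_1\theta\lor\dots\lor\Diamond_n\theta$.
A formula is \emph{$i$-local} if it is a boolean combination of formulae
beginning with $\Box_i$. We count the empty conjunction $\top$ as
$i$-local, since it is equivalent to $\Box_i\top$. The logic \SWD{} extends
S5$_n$ by the schema
\[
S\alpha_1\land\dots\land S\alpha_n\;\imp\;
SS(\alpha_1\land\dots\land\alpha_n),
\qquad\text{each $\alpha_i$ being $i$-local.}
\tag{\WD}
\]
Provability ($\vdash$) and consistency always refer to this logic. In view
of (\ref{eq:incl}), we need soundness only for EWD frames and completeness
only for hypercubes. Soundness is the routine verification also given
in~\cite{LMR}.

\begin{lemma}\label{lem:sound}
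Every theorem of \SWD{} is valid on every EWD frame.
\end{lemma}
\begin{proof}
The axioms and rules of S5$_n$ are sound on equivalence frames. If the
antecedent of \WD{} holds at $w_0$, then each $\alpha_i$ holds at some
$w_i$ one step from $w_0$. Let $w$ join $(w_1,\dots,w_n)$. An $i$-local
formula has constant truth value on each $\sim_i$-class, so all the
$\alpha_i$ hold at $w$, which is two steps from $w_0$ by way of $w_1$.
\end{proof}

\subsection{Possible formulae}

As a disjunction of S5 diamonds, $S$ preserves provable implications,
distributes over disjunction, and satisfies $\vdash\neg S\bot$ and
$\vdash\theta\imp S\theta$. It also satisfies
\begin{equation}\label{eq:sym}
\vdash S\neg S\theta\imp\neg\theta,
\end{equation}
because for each $k$ the formula $\theta$ implies
$\Box_k\Diamond_k\theta$, and hence $\Box_k S\theta$.

\begin{lemma}\label{lem:two}
If $\alpha$ is $i$-local, then $\vdash SS\alpha\imp S\alpha$.
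\end{lemma}
\begin{proof}
Choose $j\neq i$. The formula $\beta=\Box_j\neg\alpha$ is $j$-local and
contradicts $\alpha$. So \WD, with $\alpha$ for agent $i$, $\beta$ for
agent $j$ and $\top$ for the others, gives
$\vdash S\alpha\imp\neg S\beta$. Applying $S$ and then (\ref{eq:sym}), we
get $\vdash SS\alpha\imp\neg\beta$. But $\neg\beta$ is $\Diamond_j\alpha$,
a disjunct of $S\alpha$.
\end{proof}

Now fix an unprovable formula $\phi$ and a maximal consistent set $\Gamma$
containing $\neg\phi$. Call a formula $\theta$ \emph{possible} if
$SS\theta\in\Gamma$. In particular, $\neg\phi$ and $\top$ are possible.

\begin{lemma}\label{lem:poss}
\leavevmode
\begin{enumerate}
\item[(a)] Possible formulae are consistent. If $\theta$ is possible and
$\vdash\theta\imp\theta_1\lor\dots\lor\theta_r$, where $r\geq1$, then some
$\theta_k$ is possible.
\item[(b)] If each $\alpha_i$ is $i$-local and possible, then
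$\alpha_1\land\dots\land\alpha_n$ is possible.
\item[(c)] If $\Diamond_i\theta$ is possible, then so is $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $SS$ preserves provable implications, distributes
over disjunction, and satisfies $\vdash\neg SS\bot$. For (b),
Lemma~\ref{lem:two} puts each $S\alpha_i$ in $\Gamma$, and \WD{} applies.
For (c), the formula $\Diamond_i\theta$ is $i$-local, so
Lemma~\ref{lem:two} gives $S\Diamond_i\theta\in\Gamma$, whence
$SS\theta\in\Gamma$.
\end{proof}

\subsection{The hypercube of a formula}

List the subformulae of $\phi$ as $\Phi=\{\psi_k\mid k\in\Z_m\}$, where
$\Z_m$ denotes the integers modulo $m$. An \emph{$i$-view} is a
conjunction formed by choosing either $\Box_i\psi$ or $\neg\Box_i\psi$ for
each $\Box_i\psi\in\Phi$, in the order of the list. Every $i$-view is
$i$-local, and the disjunction of all $i$-views is a tautology. So the set
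$V_i$ of possible $i$-views is non-empty, by Lemma~\ref{lem:poss}(a).

\begin{definition}[The model $M$]\label{def:M}
Let $H=L_1\times\dots\times L_n$ be the hypercube with
\[
L_1=V_1\times\Z_m,\qquad L_2=V_2\times\Z_m,\qquad
L_i=V_i\quad\text{for } i>2 .
\]
A global state $x$ thus consists of views $\alpha_1,\dots,\alpha_n$ and
two numbers $k_1,k_2$. The views are jointly consistent, by
Lemma~\ref{lem:poss}(b) and~(a). Choose a maximal consistent set
$\Delta_x$ that contains $\alpha_1,\dots,\alpha_n$, and that also contains
$\neg\psi_{k_1+k_2}$ if this formula is consistent with their conjunction.
Let $\pi(x)$ be the set of atoms in $\Delta_x$, and let $M=(H,\pi)$.
\end{definition}

Intuitively, an agent knows what its view says it knows because the view
is part of its local state. The numbers ensure that it knows no more than
this. They cannot be omitted.

\begin{example}
Two agents each toss a coin in private, and $p$ says that the coins match.
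Let $\phi$ say that one of the agents knows whether $p$, and let $\Gamma$
be the set of formulae true at some state of this system. Neither agent
ever knows whether $p$, so each has only one possible view. Thus
$V_1\times V_2$ is a single point, at which $\phi$ could not fail.
\end{example}

The next lemma is where we use the fact that no agent sees both numbers.

\begin{lemma}\label{lem:wit}
Let $l\in L_i$ be a local state with view $\alpha$, and let $\psi\in\Phi$.
If $\alpha\land\neg\psi$ is possible, then there is $y\in H$ with $y_i=l$
and $\psi\notin\Delta_y$.
\end{lemma}
\begin{proof}
Put $\beta_i=\alpha$. By Lemma~\ref{lem:poss}(a) we can choose a $j$-view
$\beta_j$ for each $j\neq i$ so that
$\beta_1\land\dots\land\beta_n\land\neg\psi$ is possible. This conjunction
is then consistent, and each $\beta_j$ lies in $V_j$. Since $l$ fixes at
most one of $k_1,k_2$, we can choose these numbers in agreement with $l$
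so that $\psi_{k_1+k_2}=\psi$. The global state $y$ with these views and
numbers has $y_i=l$ and $\neg\psi\in\Delta_y$.
\end{proof}

\begin{lemma}\label{lem:truth}
For all $\chi\in\Phi$ and $x\in H$, we have $M\models_x\chi$ if and only
if $\chi\in\Delta_x$.
\end{lemma}
\begin{proof}
We use induction on $\chi$. The atomic and boolean cases are immediate.
Let $\chi=\Box_i\psi$, and let $\alpha\in\Delta_x$ be the view of agent
$i$ at $x$.

If $\Box_i\psi\in\Delta_x$, then $\Box_i\psi$ is a conjunct of $\alpha$,
so $\vdash\alpha\imp\psi$. Every $y\sim_i x$ has $\alpha\in\Delta_y$,
hence $\psi\in\Delta_y$, hence $M\models_y\psi$. Thus
$M\models_x\Box_i\psi$.

If $\Box_i\psi\notin\Delta_x$, then $\neg\Box_i\psi$ is a conjunct of
$\alpha$. Positive and negative introspection give
$\vdash\alpha\imp\Box_i\alpha$, and therefore
$\vdash\alpha\imp\Diamond_i(\alpha\land\neg\psi)$. Since $\alpha$ is
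possible, so is $\alpha\land\neg\psi$, by Lemma~\ref{lem:poss}(a) and~(c).
Lemma~\ref{lem:wit} gives $y\sim_i x$ with $\psi\notin\Delta_y$. Then
$M\not\models_y\psi$, and so $M\not\models_x\Box_i\psi$.
\end{proof}

\begin{theorem}\label{thm:cube}
Let $\phi$ have $m$ subformulae, $b$ of which begin with one of
$\Box_1,\dots,\Box_n$. If $\not\vdash\phi$, then $\phi$ is not valid on
some hypercube with at most $m^2 2^b$ global states.
\end{theorem}
\begin{proof}
Since $\neg\phi$ is possible, Lemma~\ref{lem:poss}(a) gives $\alpha\in V_1$
with $\alpha\land\neg\phi$ possible. Lemma~\ref{lem:wit}, applied to
$l=(\alpha,0)$, gives $y$ with $\phi\notin\Delta_y$, and
$M\not\models_y\phi$ by Lemma~\ref{lem:truth}. A tuple of views is
determined by $b$ binary choices, so $|H|\leq m^2 2^b$.
\end{proof}

\begin{corollary}\label{cor:main}
Each of the following classes validates exactly the theorems of \SWD:
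hypercubes, full systems, EDI frames, ED frames and EWD frames.
\end{corollary}
\begin{proof}
By (\ref{eq:incl}), each class contains the hypercubes and consists of EWD
frames. Apply Lemma~\ref{lem:sound} and Theorem~\ref{thm:cube}.
\end{proof}

When $n=1$ the corollary is false for hypercubes and EDI frames, which
then validate $p\imp\Box_1p$. For the other three classes our proof still
applies. Lemma~\ref{lem:two} becomes the S5 theorem
$\Diamond_1\Diamond_1\alpha\imp\Diamond_1\alpha$, and in
Definition~\ref{def:M} we give the number $k_2$ to the environment, so
that $H$ is the full system $\Z_m\times L_1$. Nothing else changes.

\section{Decidability}\label{sec:dec}

Since the countermodel is already finite, no further construction is
needed.

\begin{corollary}
Provability in \SWD{} is decidable.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:sound} and Theorem~\ref{thm:cube}, $\vdash\phi$ if and
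only if $\phi$ is valid on all hypercubes with at most $m^2 2^b$ states.
Up to isomorphism there are finitely many of these, each with finitely
many interpretations of the atoms of $\phi$.
\end{proof}

The bound of \cite[Theorem~5.2]{LMR} for Kripke models can also be read
off. Take as worlds the sets $\Delta_x\cap\Phi$, of which there are at
most $2^m$. Let an atom be true at the worlds that contain it, and relate
two worlds by $\sim_i$ when they contain the same formulae $\Box_i\psi$.
This model is directed because every tuple of possible views occurs in
$H$, and the induction in Lemma~\ref{lem:truth} applies to it unchanged.

\section{Homogeneous broadcast systems}\label{sec:hbs}

We now turn to the dynamic setting of \cite[Section~6]{LMR}, whose
definitions we collect in one place. The environment is treated as an
additional agent~$0$.

\begin{definition}[Homogeneous broadcast environment]
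For each $i=0,\dots,n$ we are given a set $A_i$ of external actions
containing a null action $\epsilon$, a set $B_i$ of internal actions, a
set $Q_i$ of private states, and a non-empty set $I_i\subseteq Q_i$. We
are also given update functions
$\tau_i:\mathbf{A}\times B_i\times Q_i\to Q_i$, where
$\mathbf{A}=A_0\times\dots\times A_n$.

A \emph{state} is a tuple $s=(\ba;q_0,\dots,q_n)$ with $\ba\in\mathbf{A}$
and $q_i\in Q_i$. It is \emph{initial} if $\ba=(\epsilon,\dots,\epsilon)$
and $q_i\in I_i$ for all $i$. Agent $i$ \emph{observes}
$O_i(s)=(\ba;q_i)$. When each agent $i$ performs a pair
$(a_i',b_i)\in A_i\times B_i$ in $s$, the next state is
$(\ba';q_0',\dots,q_n')$, where $\ba'=(a_0',\dots,a_n')$ and
$q_i'=\tau_i(\ba',b_i,q_i)$. A valuation specifies the atoms true at each
state.
\end{definition}

\begin{definition}[Homogeneous broadcast frame]
A \emph{protocol} $P_i$ maps each sequence of observations of agent $i$ to
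a subset of $A_i\times B_i$. For $i\geq1$ the subset is non-empty, and for
$i=0$ it depends only on the last observation. Given $P_0,\dots,P_n$, a
\emph{trace} is a sequence $s_0\dots s_t$ such that $s_0$ is initial and
each $s_{u+1}$ results from $s_u$ when every agent $i$ performs some pair
in $P_i(O_i(s_0)\dots O_i(s_u))$.

The worlds of the (perfect recall) \emph{homogeneous broadcast frame} are
the traces. For $i\geq1$, two traces are related by $\sim_i$ when they
give agent $i$ the same sequence of observations. The \emph{induced
interpretation} makes an atom true at a trace when it is true at the last
state.
\end{definition}

Soundness rests on the following lemma. Its proof is the rectangle
argument familiar from communication complexity~\cite{KN}.

\begin{lemma}\label{lem:rect}
Every homogeneous broadcast frame is an EWD frame.
\end{lemma}
\begin{proof}
Write $s_u=(\ba^u;q_0^u,\dots,q_n^u)$. External actions are recorded in
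the next state, and an internal action affects only its owner. Hence
$s_0\dots s_t$ is a trace if and only if, for each $i=0,\dots,n$,
\begin{itemize}
\item[$(*_i)$] $a_i^0=\epsilon$, $q_i^0\in I_i$, and for each $u<t$ there
is $b_i\in B_i$ with
\[
(a_i^{u+1},b_i)\in P_i(O_i(s_0)\dots O_i(s_u))
\quad\text{and}\quad
q_i^{u+1}=\tau_i(\ba^{u+1},b_i,q_i^u).
\]
\end{itemize}
Condition $(*_i)$ depends only on the observations of agent $i$.

Suppose that the traces $r_1,\dots,r_n$ are each one step from a trace
$r_0$. All agents observe the external actions, so $r_0,\dots,r_n$ have
the same sequence $\ba^0\dots\ba^t$. Form $r$ from this sequence by taking
the private states of agent $i$ from $r_i$, for $i=0,\dots,n$. Agent $i$
makes the same observations in $r$ as in $r_i$. So $r$ satisfies every
$(*_i)$, and is a trace joining $(r_1,\dots,r_n)$.
\end{proof}

\begin{theorem}\label{thm:hbs}
The homogeneous broadcast frames validate exactly the theorems of \SWD.
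The same holds if only induced interpretations are allowed.
\end{theorem}
\begin{proof}
Soundness follows from Lemmas~\ref{lem:sound} and~\ref{lem:rect}. If
$\not\vdash\phi$, take the countermodel $M$ of Section~\ref{sec:ax}, whose
set of states is a product $L_e\times L_1\times\dots\times L_n$. Put
$Q_0=I_0=L_e$ and $Q_i=I_i=L_i$ for $i\geq1$. Give every agent the single
action $(\epsilon,\epsilon)$, which is always allowed and changes nothing,
and take the valuation from $M$. Under the induced interpretation the
one-state traces form a copy of $M$. None of them is related to a longer
trace, so $\phi$ fails at one of them.
\end{proof}

This proof does not require $L_e$ to be a singleton, so it also covers
$n=1$.

\section{Conclusions and further work}\label{sec:con}

Corollary~\ref{cor:main} and Theorem~\ref{thm:hbs} give all the soundness
and completeness theorems of \cite{LMR} for \SWD. In each case
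completeness is witnessed by the same finite hypercube, which also gives
decidability. The saving comes from asking less of the construction. A
representation theorem must reproduce every world of a model that has
first been built and analyzed, whereas a countermodel need only supply a
witness against each subformula that an agent fails to know. The
representation and correspondence results of \cite{LMR} are of independent
interest, and we have neither used nor reproved them.

The construction depends on no agent seeing both numbers. It would be
interesting to know how far it can be adapted to languages with
distributed knowledge, in which agents pool their local states.

\end{document}
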